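\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\G{{\mathcal G}}\def\V{{\mathcal V}}\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}
\def\I{{\mathcal I}}\def\cP{{\mathcal P}}\def\cJ{{\mathcal J}}\def\cC{{\mathcal C}}
\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\ep{\varepsilon}\def\cyl{\mathit{cyl}}

\title[Invariant measures and orbit closures]{Invariant measures and orbit
closures of infinite interval exchange maps from Thurston's construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thurston's construction builds a translation surface from an infinite graph.
Hooper showed that, in renormalizable directions, the locally finite ergodic
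measures of the straight-line flow correspond to the extremal positive
eigenfunctions of the graph. We drop local finiteness and classify all ergodic
measures which are finite and positive on some open transversal. Exactly one
new family appears, given by eigenfunctions with eigenvalue $\infty$. We also
classify all closed invariant sets and all orbit closures: they are given by
max-plus eigenfunctions and Busemann functions. Finally, we prove that Hooper's
classification extends to every non-parabolic direction in the limit set if and
only if the graph has no infinite path of vertices of valence two.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{interval exchange transformation (IET)} cuts an interval into finitely
many pieces and rearranges them by translations. Typically all of its orbits
are dense, and then an invariant measure which is finite on one subinterval is
finite. An \emph{infinite IET} may have countably many pieces, and both
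statements can fail. There are then three separate problems: to find the
locally finite ergodic measures, to find the ergodic measures which are finite
and positive on just one interval, and to find the orbit closures. The second
problem amounts to finding all ergodic probability measures of the first return
maps to bounded intervals.

Hooper \cite{Ho} solved the first problem for infinite IETs coming from
Thurston's construction, in the directions he calls renormalizable. This
article solves the second and third problems in all of these directions and for
all graphs. It also determines exactly when his solution of the first problem
remains true in the non-parabolic limit directions which he excluded.

\section{Organization of this article}

Section \ref{s:back} sets up the surfaces and the renormalization. Section
\ref{s:main} states the three main theorems, and Section \ref{s:hist} relates
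them to earlier work. Section \ref{s:proofs} derives the first two theorems
from auxiliary results, whose algebraic part is proved in Section \ref{s:alg}
and whose geometric part is proved in Section \ref{s:geo}. Section
\ref{s:bdry} proves the third theorem. Appendix \ref{s:tree} works out the case
of regular trees.

\section{Background on the surfaces}\label{s:back}

\subsection{Thurston's construction}
Let $\G$ be an infinite connected bipartite ribbon graph of bounded valence,
with vertex set $\V=\cA\cup\cB$ and path metric $d$. Multiple edges and
vertices of valence one are allowed. The adjacency operator is
$Af(v)=\sum_{u\sim v}f(u)$, with one term for each edge at $v$. A positive
eigenfunction of $A$ has eigenvalue at least $2$. It is \emph{extremal} if it
is not a sum of two non-proportional positive eigenfunctions with that
eigenvalue.

Fix a positive $w$ with $Aw=\lambda w$. The surface $S=S(\G,w)$ has a rectangle
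of width $w(b)$ and height $w(a)$ for each edge $ab$, where $a\in\cA$ and
$b\in\cB$. The rectangles at $a$ are glued in their cyclic order into a
horizontal cylinder $\cyl_a$, and those at $b$ into a vertical cylinder
$\cyl_b$. All corners count as singularities. The multitwists in the two
families of cylinders are affine, and their derivatives
$\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\\lambda&1\end{smallmatrix}\right)$ generate a
Fuchsian group $\Gamma$.

Write $\lambda=\omega+\omega^{-1}$ with $\omega\ge1$. The complement of the
limit set of $\Gamma$ is the orbit of the interval of slopes
$(\omega^{-1},\omega)$; see \cite[\S7.2]{Ho}. If $\lambda>2$, we call the
images of the slopes $\omega^{\pm1}$ \emph{boundary directions}. A limit
direction is \emph{renormalizable} if it is neither a boundary direction nor
fixed by a parabolic element.

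\subsection{Leaves and measures}\label{ss:leaves}
Fix a direction $\theta$. As in \cite[Appendix A]{Ho}, each singular leaf is
split into a left and a right copy. Let $X$ be the disjoint union of the sides
of the rectangles, split accordingly, and let $T:X\to X$ be the return map. The
space $X$ is locally compact, and we identify leaves with orbits of $T$. An
\emph{invariant measure} is a $T$-invariant Borel measure with values in
$[0,\infty]$. It is \emph{ergodic} if it is non-zero and every invariant Borel
set is null or conull. The measure of a transversal is found by cutting it into
pieces and sliding them along leaves into $X$.

Reflections in the axes and diagonals preserve this class of surfaces and the
types of directions. So for renormalizable $\theta$ we assume
$\theta=(y_0,y_1)$ with $y_0>y_1>0$. We use two facts about such directions,
which are proved in \cite{Ho} for all $\G$.

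\begin{enumerate}
\item[(H1)] No saddle connection is parallel to $\theta$, and a point of $X$ is
determined by its itinerary through the sides. Consequently $X$ is totally
disconnected, and each compact open set is a finite disjoint union of sets
which slide onto saddle connections \cite[Theorems 6.2 and 6.4, Propositions
A.2 and A.3, proof of Lemma A.5]{Ho}.
\item[(H2)] If $w'$ is a positive eigenfunction with eigenvalue $\lambda'$,
there is a homeomorphism $S\to S(\G,w')$ respecting the rectangles and taking
leaves in direction $\theta$ to leaves in a direction
$(y_0(\lambda'),y_1(\lambda'))$, which depends on $w'$ only through $\lambda'$
\cite[Theorem 4.4]{Ho}.
\end{enumerate}
Let $\mu_{w'}$ be the pullback of Lebesgue transverse measure under this
homeomorphism. It is locally finite and has full support. The vertical sides in
$\cyl_a$ have mass $y_0(\lambda')w'(a)$, and the horizontal sides in $\cyl_b$
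have mass $y_1(\lambda')w'(b)$.

\subsection{Renormalization}\label{ss:renorm}
Define integers $k_n$, signs $\ep_n$ and numbers $y_n$ by
\begin{equation}\label{e:y}
y_n=k_n\lambda y_{n+1}+\ep_ny_{n+2},\qquad 0<y_{n+2}\le\lambda y_{n+1}/2 .
\end{equation}
Up to reflections, $(y_n,y_{n+1})$ lies in $\Gamma\theta$. For renormalizable
$\theta$ the process therefore never stops, and $r_n=y_n/y_{n+1}$ avoids
$[\omega^{-1},\omega]$. As $\lambda/2\le\omega$, we get $r_n>\omega$ and
$k_n\ge1$. Call $n$ \emph{good} if $(k_n,\ep_n)\ne(1,-1)$. There are infinitely
many good $n$. Otherwise $r_{n+1}=1/(\lambda-r_n)$ for large $n$, and $r_n$
would increase to a fixed point larger than $\omega$, which does not exist.

A boundary direction is normalized, using $\Gamma$ and reflections, so that
$y_0/y_1=\omega$. Then $y_n=y_0\omega^{-n}$ and no $n$ is good.

Let $\xi_0=(0,1)$, $\xi_1=(-1,0)$ and
$\xi_n=k_n\lambda\xi_{n+1}+\ep_n\xi_{n+2}$, so that $\theta\wedge\xi_n=y_n$.
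Transversals are always oriented so that their direction $\xi$ has
$\theta\wedge\xi>0$. Put $\V_n=\cA$ for even $n$ and $\V_n=\cB$ for odd $n$,
and let
\[
\I=\{(n,v):n\ge0,\ v\in\V_n\}.
\]
We define affine automorphisms $\Phi_n$, starting with the identity. The
\emph{$n$-th tiling} is the image of the rectangles under $\Phi_n$; its sides
are parallel to $\xi_n$ and $\xi_{n+1}$. The \emph{cylinders of level $n$} are
\[
C_n(v)=\Phi_n(\cyl_v),\qquad v\in\V_n.
\]
They are parallel to $\xi_{n+1}$, and $\gamma_n(v)$ denotes the core curve. The
map $\Phi_{n+1}$ is $\Phi_n$ followed by the $k_n$-fold multitwist in these
cylinders which sends $\xi_n$ to $\xi_n-k_n\lambda\xi_{n+1}$. The open
cylinders $C_n(v)$ and $C_{n+1}(u)$ meet exactly when $u\sim v$.

A side of the $n$-th tiling which crosses $C_n(v)$ is said to have \emph{type}
$(n,v)$. Each boundary component of $C_n(v)$ consists of one side of type
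$(n+1,u)$ for each edge $uv$.

\section{Main results}\label{s:main}

\subsection{Ergodic measure classification}
\begin{definition}
An \emph{$\infty$-eigenfunction based at} $o\in\V$ is a non-zero function
$h:\V\to[0,\infty)$ such that
\[
h(v)=\sum_{u\sim v,\ d(o,u)>d(o,v)}h(u)\qquad\text{for all }v\in\V.
\]
It is \emph{extremal} if it spans an extreme ray of the cone of these
functions.
\end{definition}

This is the limit as $\lambda\to\infty$ of the equation satisfied by
$\lambda^{-d(o,v)}w(v)$. Such functions always exist: count the paths from $v$
to a distant vertex which move away from $o$, normalize at $o$, and pass to a
limit. Those with $h(o)=1$ form a compact convex set, so extremal ones exist.

\begin{theorem}[Ergodic measures]\label{t:meas}
Let $\theta$ be renormalizable.
\begin{enumerate}
\item The locally finite ergodic measures are the measures $\mu_{w'}$ with $w'$
extremal.
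\item Let $(m,o)\in\I$ and let $h$ be an extremal $\infty$-eigenfunction based
at $o$. There is a unique invariant measure $\nu_{m,h}$, carried by the leaves
which cross $C_m(o)$, with
\[
\nu_{m,h}\big(\gamma_n(v)\big)=\begin{cases}
h(v)/(k_mk_{m+1}\cdots k_n)&\text{if }n=m+d(o,v),\\
0&\text{if }n>m+d(o,v).\end{cases}
\]
It is ergodic and is not locally finite.
\item Every ergodic measure which gives finite positive mass to some open
subset of $X$ is one of the measures in (1) or (2).
\end{enumerate}
\end{theorem}

For graphs without vertices of valence one, part (1) is the main theorem of
Hooper \cite[Theorem 4.5]{Ho}. Our proof does not use that theorem. Some
finiteness is needed in (3), since the counting measure on any dense leaf is
ergodic and $\sigma$-finite.

\subsection{Orbit closures}
\begin{definition}
A \emph{height function} is a map $\tau:\V\to\Z$, even on $\cA$ and odd on
$\cB$, which satisfies the max-plus eigenvalue equation
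\[
\max_{u\sim v}\tau(u)=\tau(v)+1\qquad\text{for all }v\in\V.
\]
We let $F_\tau\subset X$ be the union of the leaves which cross no $C_n(v)$
with $n>\tau(v)$.
\end{definition}

A geodesic ray $(v_n)_{n\ge m}$ with $v_n\in\V_n$ gives the height function
$u\mapsto\lim_n(n-d(u,v_n))$, called a \emph{Busemann function}. The sequence
in this limit is non-decreasing.

Let $p$ lie on a non-singular leaf. Its \emph{address} is the sequence
$(v_n)_{n\geq 0}$ for which the points of the leaf just after $p$ lie in
$C_n(v_n)$. The address is a walk in $\G$.

\begin{theorem}[Orbit closures]\label{t:top}
Let $\theta$ be renormalizable.
\begin{enumerate}
\item The map $\tau\mapsto F_\tau$ is an order-preserving bijection from the
height functions onto the closed invariant sets other than $\emptyset$ and $X$.
\item The closures of leaves are $X$ and the sets $F_\tau$ with $\tau$ a
Busemann function.
\item A non-singular leaf through $p$ is dense if and only if the address of
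$p$ is not eventually a geodesic ray.
\end{enumerate}
\end{theorem}

Since $F_{\tau-2}\subsetneq F_\tau$, these systems have no minimal sets.

\subsection{The rest of the limit set}
Let $\theta$ be a normalized boundary direction, and let $w'$ be a positive
eigenfunction with eigenvalue $t+t^{-1}$, where $t\ge1$. An invariant measure
\emph{represents} $w'$ if the vertical sides in $\cyl_a$ have mass $w'(a)$ and
the horizontal sides in $\cyl_b$ have mass $w'(b)/t$. Up to a scalar, these are
the Lebesgue masses for the normalized boundary direction of $S(\G,w')$. A
\emph{hanging ray} is an infinite simple path in $\G$ all of whose vertices
have valence two in $\G$.

\begin{theorem}[Boundary directions]\label{t:bdry}
Let $\theta$ be a boundary direction.
\begin{enumerate}
\item If $\G$ has no hanging ray, each positive eigenfunction is represented by
exactly one measure. The locally finite ergodic measures are those which
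represent extremal eigenfunctions.
\item If $\G$ has a hanging ray, some extremal positive eigenfunction is
represented by no ergodic measure.
\end{enumerate}
\end{theorem}

In boundary directions we treat only locally finite measures. We prove no
general result outside the limit set. Appendix \ref{s:tree} shows that the
classification by eigenfunctions can fail in every direction there.

\section{Historical remarks}\label{s:hist}

Aaronson, Nakada, Sarig and Solomyak \cite{ANSS} classified the locally finite
ergodic measures of the skew rotation which corresponds to the infinite
staircase \cite{HHW}. Hooper's theorem generalizes theirs and is the closest
earlier work. Later, M\'alaga Sabogal and Troubetzkoy \cite{MT} studied unique
ergodicity in infinite area, Tumarkin \cite{Tu} classified the locally finite
ergodic measures of $\Z^m$-skew products of periodic type, and Dolgopyat and
Sarig \cite{DS} studied generic points on the staircase. For adic
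transformations, measures which are finite on some open set are studied by
Fisher and Talet \cite{FT}.

The list in Theorem \ref{t:meas} parallels the description of the minimal
space-time Martin boundary of a random walk by Dor-On, Gekhtman and Prudnikov
\cite{DGP}, where $\infty$-harmonic functions appear. Our recursion differs
from theirs in that it depends on time, has order two and has negative
coefficients. The role of Busemann functions as extremal max-plus
eigenfunctions is due to Akian, Gaubert and Walsh \cite{AGW}. Theorem
\ref{t:top} resembles the density criterion of Eberlein and Dal'Bo for
horocycles \cite{Eb,Da}, and the classification of horocycle orbit closures in
$\Z$-covers by Farre, Landesberg and Minsky \cite{FLM}.

Several ideas below come from \cite{Ho}: inverting $A^2$ and comparing it with
the identity, deducing equality of masses from decay, and the first step of
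Section \ref{s:bdry}. Good times are a form of Hooper's critical times. Lemma
\ref{l:U} is classical; compare \cite{HW}. Lemma \ref{l:event} is in the spirit
of Handelman's work on eventual positivity of characters. Lemma \ref{l:wind}
imitates Vahlen's theorem on consecutive convergents, and the comparison of
homology with coboundaries for finite IETs goes back to Putnam \cite{Pu}.

\section{Proofs of main results in renormalizable directions}\label{s:proofs}

In Sections \ref{s:proofs}--\ref{s:geo}, $\theta$ is renormalizable. The plan
is as follows.
\begin{itemize}
\item In \S\ref{ss:sol} we translate measures on open invariant sets into
solutions of a recursion on subsets of $\Z\times\V$.
\item In \S\ref{ss:meas} we find the extremal solutions and prove Theorem
\ref{t:meas}.
\item In \S\ref{ss:top} we prove Theorem \ref{t:top}.
\end{itemize}

\subsection{Positive solutions}\label{ss:sol}
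Put $k_n=\ep_n=1$ for $n<0$. For $\Omega\subset\Z\times\V$, let $\Omega+j$ be
its translate by $j$ in the first coordinate. We call $\Omega$ \emph{forward
closed} if it is non-empty, lies in a translate of $\I$, and contains $(n+1,u)$
whenever $(n,v)\in\Omega$ and $u\sim v$.

\begin{definition}
A \emph{positive solution} on a forward closed set $\Omega$ is a function
$(n,v)\mapsto f_n(v)\in[0,\infty)$ such that, at every $(n,v)\in\Omega$,
\begin{equation}\label{e:rec}
f_n=k_nAf_{n+1}+\ep_nf_{n+2},\qquad\text{and}\qquad
f_n\ge Af_{n+1}\ \text{ if $n$ is good.}
\end{equation}
\end{definition}

\begin{proposition}[Decay and division]\label{p:div}
Let $f$ be a positive solution on $\Omega$. Then $f_n(v)\to0$ as $n\to\infty$,
for each $v$. There is a unique positive solution $Bf$ on $\Omega-1$ with
$A(Bf)=f$ on $\Omega$.
\end{proposition}

This is proved in Section \ref{s:alg}. By uniqueness, $B$ is additive. For
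forward closed $\Omega\subset\I$, let $O_\Omega\subset X$ be the open set of
leaves which cross some $C_n(v)$ with $(n,v)\in\Omega$. The next two results
are proved in Section \ref{s:geo}.

\begin{proposition}[Leaves and solutions]\label{p:dict}
Let $\Omega\subset\I$ be forward closed.
\begin{enumerate}
\item Locally finite invariant measures $\mu$ on $O_\Omega$ correspond linearly
and bijectively to positive solutions $f$ on $\Omega$. For $(n,v)\in\Omega$,
each side of type $(n,v)$ has mass $f_n(v)$, and
$\mu(\gamma_n(v))=Af_{n+1}(v)$.
\item For each compact open $K\subset X$ there are finitely many cylinders
$C_n(v)$ such that a leaf meets $K$ if and only if it crosses one of them.
\item A leaf crosses $C_n(v)$ if and only if it crosses $C_{n+1}(u)$ for some
$u\sim v$.
\item If $(v_n)_{n\ge m}$ is a geodesic ray and $(n,v_n)\in\I\setminus\Omega$
for all $n\ge m$, then some leaf outside $O_\Omega$ crosses $C_m(v_m)$.
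\end{enumerate}
\end{proposition}

\begin{lemma}[Escape]\label{l:esc}
Given finitely many rectangles, there are arbitrarily large $i$ such that no
leaf segment in their union crosses a cylinder of level $i$ from one boundary
to the other.
\end{lemma}

Under (1), the ergodic measures correspond to the extreme rays of the cone of
positive solutions. The measure $\mu_{w'}$ corresponds to
$f_n(v)=y_n(\lambda')w'(v)$ on $\I$, where $y_n(\lambda')$ solves
\begin{equation}\label{e:scalar}
\eta_n=k_n\lambda'\eta_{n+1}+\ep_n\eta_{n+2}.
\end{equation}
In particular $y_n(\lambda')\to0$. Any two solutions of \eqref{e:scalar} which
tend to zero are proportional, because $|\eta_n\eta'_{n+1}-\eta_{n+1}\eta'_n|$
is constant.

\subsection{The ergodic measures}\label{ss:meas}

\begin{lemma}\label{l:dich}
Let $f\ne0$ be a positive solution on $\Omega\subset\I$.
\begin{enumerate}
\item If $f$ is extremal, then $B^2f=sf$ on $\Omega$ for some $s\ge0$.
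\item If $B^2f=0$ on $\Omega$, then $f$ vanishes on $\Omega+2$.
\item If $B^2f=sf$ on $\Omega$ with $s>0$, then $f_n(v)=y_n(\lambda')w'(v)$ for
a positive eigenfunction $w'$ with eigenvalue $\lambda'=s^{-1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $\Omega$ we have $f=A^2B^2f=B^2f+(A^2-I)B^2f$. The first equality gives (2).
The matrix $A^2-I$ has non-negative entries and commutes with $A$, so both
summands are positive solutions on $\Omega$. This gives (1).

For (3), let $p$ equal $f$ on $\Omega$ and $\lambda'Bf$ on the disjoint set
$\Omega-1$. The recursions for $Bf$ and $B^2f$ say that each sequence
$n\mapsto p_n(v)$ solves \eqref{e:scalar} wherever it is defined. These
sequences tend to zero. So $p_n(v)=\eta_nw'(v)$ for one non-zero solution
$\eta$ tending to zero and some non-zero $w'\ge0$. Since $\eta_n$ and
$\eta_{n+2}$ cannot both vanish, the equation $A(Bf)=f$ gives
$Aw'=\lambda'w'$. As $\G$ is connected, $w'$ is positive. Finally, $\eta$ is
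proportional to $y(\lambda')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:meas}]
(1) Take $\Omega=\I$. A solution vanishing on $\I+2$ is zero by \eqref{e:rec}.
So by Lemma \ref{l:dich} each locally finite ergodic measure is some
$\mu_{w'}$. A decomposition of $w'$ would decompose $\mu_{w'}$, so $w'$ is
extremal.

Conversely let $w'$ be extremal, with eigenvalue $\lambda'$, and put
$s=\lambda'^{-2}$. Let $f$ and $g$ be the solutions of the restrictions of
$\mu_{w'}$ to an invariant set $Y$ and to its complement. Uniqueness in
Proposition \ref{p:div} gives $B^2f+B^2g=s(f+g)$. The measures corresponding to
$B^2f$ and $B^2g$ are dominated by those of $f$ and $g$, by the decomposition
in the last proof. So they are carried by $Y$ and by its complement.
Restricting to $Y$ gives $B^2f=sf$, and likewise $B^2g=sg$. By Lemma
\ref{l:dich}(3) and extremality of $w'$, both restrictions are multiples of
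$\mu_{w'}$. Hence one of them is zero.

(2) Let $\Omega=\{(n,v)\in\I:n\ge m+d(o,v)\}$. By Proposition \ref{p:dict}(3),
$O_\Omega$ is the set of leaves crossing $C_m(o)$. An invariant measure is
therefore locally finite on $O_\Omega$ exactly when $\gamma_m(o)$ has finite
mass. Suppose $f\ne0$ vanishes on $\Omega+2$, and put
\[
h(v)=k_m\cdots k_{n-1}f_n(v),\qquad n=m+d(o,v).
\]
Then $f$ is a positive solution exactly when $h$ is an $\infty$-eigenfunction
based at $o$. Indeed the recursion is the equation for $h$, and the inequality
holds because $f_n=k_nAf_{n+1}$. These solutions form a face of the cone of
positive solutions, so $f$ is extremal exactly when $h$ is. The corresponding
measure has the stated values. It is the only such measure, since $Af$
determines $f$ by Proposition \ref{p:div}. It does not have full support, so by
(1) it is not locally finite.

(3) Such a measure $\mu$ has $0<\mu(K)<\infty$ for some compact open $K$. It is
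then locally finite on the union of the leaves through $K$. By Proposition
\ref{p:dict}(2), $0<\mu(\gamma_m(o))<\infty$ for some $(m,o)$. Take $\Omega$ as
in (2). By ergodicity $\mu$ is carried by $O_\Omega$, and its solution is
extremal. If $s=0$ in Lemma \ref{l:dich}, then $\mu=\nu_{m,h}$ for an extremal
$h$. If $s>0$, then $\mu$ is the restriction of some $\mu_{w'}$ to $O_\Omega$.
It is then locally finite on $X$, and (1) applies.
\end{proof}

\subsection{The closed invariant sets}\label{ss:top}
A height function changes by $\pm1$ along each edge. Call a path
\emph{ascending} if $\tau$ increases along it. Ascending paths are geodesics,
and an ascending ray starts at each vertex.

\begin{proof}[Proof of Theorem \ref{t:top}]
(1) Let $F\ne\emptyset,X$ be closed and invariant. Let $\Sigma$ be the set of
$(n,v)$ for which a leaf of $F$ crosses $C_n(v)$, and let
$\Omega=\I\setminus\Sigma$. Parts (2) and (3) of Proposition \ref{p:dict} show
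that $\Omega$ is forward closed and that $X\setminus F=O_\Omega$. Put
\begin{equation}\label{e:tau}
\tau(v)=\sup\{n-d(u,v):(n,u)\in\Sigma\}.
\end{equation}
As $\Omega$ is forward closed, $(m,v)\in\Omega$ implies $\tau(v)<m$. So $\tau$
is finite and $\Sigma=\{(n,v)\in\I:n\le\tau(v)\}$. Also $\tau$ is $1$-Lipschitz
and has the required parity. The supremum is attained with $u\ne v$, since by
Proposition \ref{p:dict}(3) we may replace $(n,v)$ by some $(n+1,u)$ with
$u\sim v$. A step from $v$ towards $u$ then increases $\tau$. Thus $\tau$ is a
height function and $F=F_\tau$.

Conversely, let $\tau$ be a height function. The set
$\{(n,v)\in\I:n>\tau(v)\}$ is forward closed. Applying Proposition
\ref{p:dict}(4) to ascending rays, we see that a leaf of $F_\tau$ crosses
$C_n(v)$ exactly when $n\le\tau(v)$. So $F_\tau\ne\emptyset,X$, and
\eqref{e:tau} recovers $\tau$ from $F_\tau$.

(2) By Baire's theorem, a non-empty closed invariant set is the closure of a
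leaf if and only if it is not the union of two smaller closed invariant sets.
By (1), $F_{\tau_1}\cup F_{\tau_2}=F_{\max(\tau_1,\tau_2)}$. So $X$ is a leaf
closure, and $F_\tau$ is one exactly when $\tau$ is not the maximum of two
other height functions.

Let $\tau=\max(\tau_1,\tau_2)$ be the Busemann function of $(v_n)$. For one
$i$, $\tau_i(v_n)=n$ infinitely often. Then $\tau_i(u)\ge n-d(u,v_n)$ for these
$n$, and so $\tau_i=\tau$.

Conversely, suppose $\tau$ is not such a maximum. Let $G(u)$ be the set of
vertices reached from $u$ by ascending paths, including $u$. Put
$\tau_u(v)=\tau(v)$ if some ascending ray from $v$ avoids $G(u)$, and
$\tau_u(v)=\tau(v)-2$ otherwise. A vertex is of the first kind exactly when one
of its higher neighbors is. So $\tau_u$ is a height function, and it differs
from $\tau$ at $u$. If $G(u)$ and $G(u')$ were disjoint, every ascending ray
would avoid one of them, giving $\tau=\max(\tau_u,\tau_{u'})$. So any two of
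these sets meet, and we can build inductively an ascending ray which enters all
of them. Index it so that $\tau(v_n)=n$. Then $\tau(u)=n-d(u,v_n)$ as soon as
$v_n\in G(u)$.

(3) Let $(v_n)$ be the address of $p$. If the leaf lies in $F_\tau$, then
$\tau(v_n)-n$ is non-negative and non-increasing. It is eventually constant, so
the address is eventually ascending.

Conversely, suppose the address is eventually geodesic, with Busemann function
$\tau$. Let $p'\in C_m(u)$ lie on the same leaf and have address $(v_n')$. Take
a compact leaf segment with $p$ and $p'$ in its interior. By Lemma \ref{l:esc}
there are arbitrarily large $i$ for which it meets the boundaries of the
cylinders of level $i$ at most once. Cylinders which share a boundary side have
indices with a common neighbor, so $d(v_i,v_i')\le2$. Hence
$m\le i-d(u,v_i')\le\tau(u)+2$. The leaf therefore lies in $F_{\tau+2}$.
\end{proof}

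\section{Chebyshev polynomials and positivity}\label{s:alg}

Define polynomials $U_j(x)$, $j\in\Z$, by $U_{-1}=0$, $U_0=1$ and
$xU_j=U_{j-1}+U_{j+1}$. Thus $U_j(2\cos t)=\sin((j+1)t)/\sin t$ and
$U_{-j}=-U_{j-2}$. Let $\cP$ be the set of non-negative integer combinations of
$U_0,U_1,\dots$. It is closed under products, since
$U_iU_j=U_{|i-j|}+U_{|i-j|+2}+\dots+U_{i+j}$ for $i,j\ge0$.

\begin{lemma}\label{l:U}
For $j\ge0$ the matrix $U_j(A)$ has non-negative entries.
\end{lemma}
\begin{proof}
Fix a geodesic ray. For $v$ on the ray let $\pi(v)$ be the next edge of the
ray, and for other $v$ let $\pi(v)$ be an edge leading closer to the ray. Then
$\pi$ is injective. Let $N_j$ be the matrix counting walks of length $j$ which
never leave a vertex $v$ along $\pi(v)$ and return at once along the same edge.
By injectivity, every such walk ending at $v$ can be continued along $\pi(v)$.
So the forbidden one-step extensions of walks of length $j$ correspond to walks
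of length $j-1$. Hence $N_jA=N_{j+1}+N_{j-1}$, and $N_j=U_j(A)$.
\end{proof}

\subsection{An ordered module}
Let $M$ be the $\Z[x]$-module with generators $E_n$, $n\in\Z$, and relations
$E_n=k_nxE_{n+1}+\ep_nE_{n+2}$. It is free on any two consecutive generators.
Put $E_n'=E_n-xE_{n+1}$. If $n$ is the first good time with $n\ge j$, and
$p=n+1-j$, then induction on $p$ gives
\begin{equation}\label{e:run}
E_j=U_pE_{n+1}+U_{p-1}E_n',\qquad E_{j+1}=U_{p-1}E_{n+1}+U_{p-2}E_n'.
\end{equation}
Let $m<n$ be consecutive good times, and put $p=n-m$ and $\ep=\ep_m$. Since
$E_m'=(k_m-1)xE_{m+1}+\ep E_{m+2}$, we obtain
\begin{equation}\label{e:step}
\begin{pmatrix}E_{m+1}\\E_m'\end{pmatrix}
=(I+aL)\,K_{p,\ep}\begin{pmatrix}E_{n+1}\\E_n'\end{pmatrix},\quad
L=\begin{pmatrix}0&0\\x&0\end{pmatrix},\quad
K_{p,\ep}=\begin{pmatrix}U_p&U_{p-1}\\U_{p-\ep}&U_{p-\ep-1}\end{pmatrix}.
\end{equation}
Here $a=k_m-1$ if $\ep=1$ and $a=k_m-2$ if $\ep=-1$, so $a\ge0$. The sets
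$\cP E_{n+1}+\cP E_n'$ therefore increase along good times. Let $M_+$ be their
union, and order $M$ by $M_+$. By \eqref{e:run}, each $E_j$ lies in $M_+$.

The polynomials $W_j=U_j-U_{j-2}$, $j\geq 2$, are not in $\cP$, and $W_j(A)$
can have negative entries. Nevertheless they preserve the order.

\begin{lemma}[Eventual positivity]\label{l:event}
For every $j\ge1$ we have $W_jM_+\subset M_+$.
\end{lemma}
\begin{proof}
The set $\cJ=\{Q\in\cP:W_jQ\in\cP\}$ is closed under sums and under
multiplication by $\cP$. It suffices to show that, starting at any good time, a
long enough product of the matrices in \eqref{e:step} has all its entries in
$\cJ$. We have $W_jU_i=U_{i+j}+U_{i-j}$, so $U_i\in\cJ$ for $i\ge j$. This
settles the case where the gaps $p$ are unbounded.

We claim that if $Q\in\cP$ is non-constant and is even or odd, then $Q^N\in\cJ$
for large $N$. Write $Q^N=\sum q_iU_i$, with $q_i=0$ for $i<0$. For $l\geq 0$,
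the coefficient of $U_l$ in $W_jQ^N$ is $q_{l-j}+q_{l+j}-q_{j-2-l}$. So it is
enough that $q_{l+j}\ge q_{j-2-l}$ for $0\le l\le j-2$. If $i\geq0$ has the
parity of $N\deg Q$, then
\[
q_i=\frac4\pi\int_0^{\pi/2}U_i(2\cos t)\,Q(2\cos t)^N\sin^2t\,dt,
\]
and otherwise $q_i=0$. Since $|Q(2\cos t)|<Q(2)$ on $(0,\pi/2]$, the integral
concentrates at $t=0$. So for fixed $i,i'$ of this parity, $q_i/q_{i'}$ tends
to $(i+1)/(i'+1)$. The claim follows.

Now let the gaps be bounded. A product of $3N$ steps is a non-negative integer
combination of products of $3N$ matrices from the finite set
$\{K_{p,\ep},LK_{p,\ep}\}$. Consider an entry of a product of three of these
matrices. It is even or odd, because the parities of the entries of each matrix
form a checkerboard. It is also zero or non-constant. Indeed, if $L$ occurs
then $x$ divides it. Otherwise it contains a term $K_{i1}K'_{11}K''_{1l}$ whose
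outer factors are non-zero and whose middle factor is non-constant. So each
entry of the long product is a sum of products of $N$ polynomials from a fixed
finite set to which the claim applies. For large $N$, each of these products
contains a high power of one of them, and so lies in $\cJ$.
\end{proof}

We deduce that, for all $n$,
\begin{equation}\label{e:ineq}
x^2E_{n+1}\ge2E_{n+1},\qquad xE_n\ge2E_{n+1},\qquad E_{n-1}\ge xE_n-E_{n+1}.
\end{equation}
The first holds because $W_2=x^2-2$. For the second, \eqref{e:run} gives
$xE_j-2E_{j+1}=W_{p+1}E_{n+1}+W_pE_n'$. The third is immediate from the
relations. It follows that
\begin{equation}\label{e:comp}
E_{n+2}\le E_n,\qquad xE_{n+1}\le2E_n,\qquad E_n\le(k_n+1)xE_{n+1}.
\end{equation}

\subsection{Decay and division}
Let $f$ be a positive solution on $\Omega$ and let $(m,v)\in\Omega$. Consider
an inequality in $M$ whose terms $x^iE_n$ all have $n-i\in\{m,m+2,\dots\}$. It
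remains true when each $x^iE_n$ is replaced by $A^if_n(v)$. Indeed, rewriting
it in the basis $E_{N+1},E_N'$ for a large good $N$ uses \eqref{e:rec} only at
points of $\Omega$, and then Lemma \ref{l:U} applies. In particular $f$
satisfies \eqref{e:ineq} at $v$ whenever $(n-1,v)\in\Omega$.

\begin{proof}[Proof of Proposition \ref{p:div}]
By \eqref{e:comp}, $f_n(v)$ decreases to a limit $p(v)$, and $Ap\ge2p$ by
\eqref{e:ineq}. Infinitely many good times have the same parity, so $p\ge Ap$
on one of $\cA$ and $\cB$. Both $p$ and $Ap$ vanish there, and so $p=0$.

If $g$ is a positive solution on $\Omega-1$ with $Ag=f$ on $\Omega$, then
\begin{equation}\label{e:g}
g_n=k_nf_{n+1}+\ep_ng_{n+2}\qquad\text{on }\Omega-1.
\end{equation}
The difference of two such functions has constant modulus at each vertex and
tends to zero. This proves uniqueness.

For existence, fix $N$. Define $g=g^N$ on $\Omega-1$ by $g_n=0$ for $n\ge N$
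and by \eqref{e:g} for $n<N$. We claim that
\begin{equation}\label{e:gb}
0\le g_n\le Af_n-f_{n+1}\le f_{n-1}
\qquad\text{at $v$, whenever }(n-1,v)\in\Omega.
\end{equation}
The last inequality and the case $n\ge N$ follow from \eqref{e:ineq}. Let $n<N$
and assume the claim for $n+2$. Then $0\le g_{n+2}\le f_{n+1}$, so $g_n\ge0$.
If $\ep_n=1$, then
\[
g_n\le k_nf_{n+1}+Af_{n+2}\le(k_nA^2-I)f_{n+1}+Af_{n+2}=Af_n-f_{n+1}.
\]
If $\ep_n=-1$, then $g_n\le k_nf_{n+1}$, and we need $Af_n\ge(k_n+1)f_{n+1}$.
For $k_n=1$ this is in \eqref{e:ineq}. For $k_n\ge2$ it follows from
\[
Af_n=k_nA^2f_{n+1}-Af_{n+2}\ge(k_n-\tfrac12)A^2f_{n+1}\ge(2k_n-1)f_{n+1}.
\]
This proves \eqref{e:gb}.

Now let $(n,v)\in\Omega-1$ and $n<N$. By \eqref{e:gb} we have
$0\le g_{n+2}\le f_{n+1}$ at $v$. So $0\le g_n\le(k_n+1)f_{n+1}$ at $v$, and
$g_n\ge f_{n+1}$ there if $n$ is good. On $\Omega$ we have
$f_n-Ag_n=\ep_n(f_{n+2}-Ag_{n+2})$ for $n<N$. Hence $|f_n-Ag_n|(v)$ equals
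$f_N(v)$ or $f_{N+1}(v)$, which tends to zero. A pointwise limit of a
subsequence of the $g^N$ is the required solution.
\end{proof}

\section{Geometry of the cylinders}\label{s:geo}

\subsection{Homology}\label{ss:hom}
Let $H$ be the homology of $S$ relative to the singularities. It is generated
by the sides, with one relation for each rectangle. Let $\sigma$ have type
$(n,v)$. One twist in $C_n(v)$ takes it to a saddle connection $\sigma'$, and
$k_n$ twists take it, up to orientation, to a side $\sigma^+$ of type
$(n+2,v)$. In $H$,
\begin{equation}\label{e:twist}
\sigma=\gamma_n(v)+\sigma'=k_n\gamma_n(v)+\ep_n\sigma^+.
\end{equation}
If $n$ is good then $y_n>\lambda y_{n+1}$, so $\sigma'$ is positively oriented.
We then say that it has type $(n,v)'$. Extend $\gamma_n$ by zero off $\V_n$.
Summing \eqref{e:twist} over a boundary component of a cylinder of level $n-1$
gives
\begin{equation}\label{e:gam}
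\gamma_{n-1}=k_nA\gamma_n+\ep_n\gamma_{n+1}.
\end{equation}

Let $D$ be the quotient of $H$ in which sides of equal type are identified, and
let $e_n(v)\in D$ be the class of type $(n,v)$. By \eqref{e:twist}, the
identifications at two consecutive levels imply all the others. They also imply
the rectangle relations. So, for each $n$, $D$ is free on the elements $e_n(v)$
and $e_{n+1}(u)$. In $D$ we have
\begin{equation}\label{e:D}
\gamma_n=Ae_{n+1},\qquad e_n=k_nAe_{n+1}+\ep_ne_{n+2}.
\end{equation}
Put $e_n'=e_n-Ae_{n+1}$. Iterating \eqref{e:D} gives
$e_m=P(A)e_n+Q(A)e_{n+1}$ for $m\le n$, where $P$ has leading term
$k_m\cdots k_{n-1}x^{n-m}$. Hence:
\begin{enumerate}
\item[$(*)$] If $d(u,v)=n-m$, then $e_n(v)$ has a non-zero coefficient when
$e_m(u)$ is written in the basis $(e_n,e_{n+1})$.
\end{enumerate}
Up to sign, this coefficient is the intersection number with $\gamma_n(v)$. So
in this case every side of type $(m,u)$ enters $C_n(v)$.

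\subsection{Winding}

\begin{lemma}\label{l:wind}
Let $n\ge j\geq 0$ with $n$ good. For $i=n$ or $i=n+1$ the following holds.
Each leaf segment crossing a cylinder of level $i$ meets, inside that cylinder,
every saddle connection parallel to $\xi_j$ which enters it.
\end{lemma}
\begin{proof}
For $i\ge j$ the vector $\xi_j$ is a positive multiple of
$\xi_i+l_i\xi_{i+1}$, where $l_j=0$ and $l_{i+1}=\ep_i/(k_i\lambda+l_i)$. By
induction $|l_i|<\omega^{-1}$. An arc parallel to $\xi_j$ across $C_i(v)$ has
transverse length $w(v)(y_i+l_iy_{i+1})$, and the core curve has transverse
length $\lambda w(v)y_{i+1}$. So it suffices that $r_i+l_i>\lambda$.

If $k_n\ge2$, then $r_n+l_n>2\lambda-2\omega^{-1}\ge\lambda$. Otherwise
$r_n=\lambda+1/r_{n+1}$. If now $r_n+l_n\le\lambda$, then $l=-l_n$ satisfies
$1/r_{n+1}\le l<\omega^{-1}$, and
\[
r_{n+1}+l_{n+1}\ge\frac1l+\frac1{\lambda-l}
=\frac{\lambda}{l(\lambda-l)}>\lambda.\qedhere
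\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:esc}]
Let $Y$ be the finite set of $a\in\cA$ for which $\cyl_a$ contains one of the
rectangles. Take $i$ from Lemma \ref{l:wind} with $j=0$. If a segment in these
rectangles crosses $C_i(v)$, then by $(*)$ the sphere of radius $i$ about $v$
lies in $Y$. This sphere is non-empty and separates $v$ from infinity. So $v$
belongs to $Y$ or to a finite component of $\G\setminus Y$. There are finitely
many such $v$, and so $i$ is bounded.
\end{proof}

\subsection{Measures with infinite values}\label{ss:inf}
Consider a transversal whose endpoints lie on singular leaves. Each endpoint
which is not a singularity is joined to one along its trajectory in exactly one
way, by (H1). Adding these segments gives a class in $H$. This class is
additive under subdivision and unchanged by sliding. So each compact open
$K\subset X$ has a class $[K]\in H$, which is additive and $T$-invariant. Let
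$H_+$ be the monoid generated by these classes, and let $D_+$ be its image in
$D$. By (H1), $H_+$ is also the monoid generated by the saddle connections.

\begin{lemma}[Cancellation]\label{l:canc}
Every invariant measure $\mu$ defines an additive map $H_+\to[0,\infty]$ with
$[K]\mapsto\mu(K)$.
\end{lemma}
\begin{proof}
Take a path made of leaf segments and of transversals as above. Slide its
transverse pieces into $X$ and add their indicator functions with signs. The
result is well defined modulo coboundaries $g-g\circ T$ with $g\in C_c(X,\Z)$.
It vanishes for a loop in one rectangle, so for paths between singularities it
depends only on the class in $H$. Therefore $\sum[K_i]=\sum[K_j']$ implies
\[
\textstyle\sum1_{K_i}-\sum1_{K_j'}=g-g\circ T
\]
for some such $g$. Let $Y$ be a compact set supporting all the functions in
this equation. By Lemma \ref{l:esc}, no half-orbit stays in $Y$. So $Y$ is
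partitioned into finite maximal orbit segments, and $g-g\circ T$ sums to zero
on each of them. The two non-negative sums on the left thus have the same total
on each segment. Integrating over the initial points of the segments gives
$\sum\mu(K_i)=\sum\mu(K_j')$.
\end{proof}

\begin{lemma}\label{l:stair}
For all large good $n$, a given saddle connection is homologous to a sum of
saddle connections of types $(n+1,u)$ and $(n,v)'$. Both kinds occur.
\end{lemma}
\begin{proof}
By \eqref{e:step}, the cones spanned by $\xi_{n+1}$ and
$\xi_n-\lambda\xi_{n+1}$ increase along good times. If a linear functional
$\ell$ is non-negative on all of them, then $\ell(\xi_n)w(v)$ is a positive
solution on $\I$. So $\ell(\xi_n)$ tends to zero and is proportional to $y_n$.
Hence the interiors of the cones exhaust the half-plane $\theta\wedge\xi>0$.

The saddle connections of the stated types are the sides of a tiling by
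parallelograms, namely the image of the $n$-th tiling under one multitwist.
Suppose the given saddle connection points into the interior of the $n$-th
cone. Move each point where it crosses a side to the initial endpoint of that
side. This deforms it into a path of positively oriented sides.
\end{proof}

So $D_+$ consists of the elements with non-negative coordinates in the basis
$(e_n',e_{n+1})$ for all large good $n$. By Lemma \ref{l:U}, the substitution
$x\mapsto A$, $E_n\mapsto e_n$ turns inequalities in $M$ into inequalities in
$D$ at every vertex. By \eqref{e:gam}, the substitution
$E_n\mapsto\gamma_{n-1}$ does the same in $H$. Here we use that for good $n$,
each entry of $\gamma_{n-1}-A\gamma_n$ is a sum of saddle connections of types
$(n,u)'$.

\begin{lemma}\label{l:desc}
If an invariant measure $\mu$ is finite on some non-empty open set, then the
map of Lemma \ref{l:canc} factors through $D_+$.
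\end{lemma}
\begin{proof}
By (H1) and Lemma \ref{l:stair}, a side of some type $(j,u)$ has finite mass.
By Lemma \ref{l:wind}, so does some core curve. By \eqref{e:comp}, the set of
$(n,v)\in\I+1$ with $\mu(\gamma_{n-1}(v))<\infty$ is forward closed, and these
masses form a positive solution on it. So $\mu(\gamma_n(v))\to0$ for every $v$.
A side of type $(N,v)$ lies in the boundary of some $C_{N-1}(u)$ with
$u\sim v$, so its mass also tends to zero as $N\to\infty$.

Let $\sigma$ and $\rho$ both have type $(n,v)$, or both have type $(n,v)'$. By
\eqref{e:twist}, for arbitrarily large $N$ there are sides $\sigma_N,\rho_N$ of
type $(N,v)$ with $\sigma+\rho_N=\rho+\sigma_N$ in $H$. Lemma \ref{l:canc} then
gives $\mu(\sigma)=\mu(\rho)$ in $[0,\infty]$. Finally, take two elements of
$H_+$ with the same image in $D$ and expand both by Lemma \ref{l:stair}. They
contain equally many terms of each type, so they have equal mass.
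\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dict}]
Call two elements of $D_+$ \emph{comparable} if each is at most an integer
multiple of the other. By \eqref{e:comp}, the elements $e_n(v)$, $\gamma_n(v)$
and $\sum_{u\sim v}\gamma_{n+1}(u)$ are comparable. For good $n$, the element
$e_n'(v)$ equals $e_{n+2}(v)$ if $k_n=1$, and is comparable to $\gamma_n(v)$ by
\eqref{e:ineq} if $k_n\ge2$. So every $[K]$ is comparable to a finite sum of
core curves. The counting measure of a non-dense leaf vanishes on a non-empty
open set, so Lemma \ref{l:desc} applies to it. This proves (2) and (3) for
non-dense leaves. For dense leaves they are trivial.

Let $D_\Omega$ be the subgroup generated by the $e_n(v)$ with $(n,v)\in\Omega$.
Using the recursion \eqref{e:D} only at points of $\Omega$, we can write a
given element of $D_\Omega$, for all large $n$, in terms of those members of
the basis $(e_n,e_{n+1})$ whose indices lie in $\Omega$. The same then holds
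for the basis $(e_n',e_{n+1})$. This has two consequences.
\begin{enumerate}
\item[(a)] If $0\le c\le c'$ and $c'\in D_\Omega$, then $c\in D_\Omega$.
\item[(b)] Positive solutions on $\Omega$ are the same as homomorphisms
$\phi:D_\Omega\to\R$ which are non-negative on $D_\Omega\cap D_+$.
\end{enumerate}

We claim that a compact open set $K$ lies in $O_\Omega$ if and only if
$[K]\in D_\Omega$. If $K\subset O_\Omega$, then $K$ splits into finitely many
compact open pieces, each of which slides into some $\gamma_n(v)$ with
$(n,v)\in\Omega$. So $[K]\in D_\Omega$ by (a). Conversely, if
$[K]\in D_\Omega$, then $[K]$ is bounded above by a sum of such core curves. A
leaf outside $O_\Omega$ is not dense, and its counting measure vanishes on
these curves. By Lemma \ref{l:desc} it misses $K$.

By the claim and Lemma \ref{l:desc}, a locally finite invariant measure on
$O_\Omega$ defines a homomorphism $\phi$ as in (b), and $\phi$ determines the
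measure. Conversely, given $\phi$, the function $K\mapsto\phi([K])$ is finitely
additive and invariant on the compact open subsets of $O_\Omega$. By
compactness it is a premeasure, so it extends to a locally finite invariant
measure. This proves (1).

In the situation of (4), $(*)$ shows that $e_m(v_m)\notin D_\Omega$. So the
comparable element $\gamma_m(v_m)$ is not in $D_\Omega$ either. By the claim,
this curve meets a leaf outside $O_\Omega$.
\end{proof}

\section{Boundary directions}\label{s:bdry}

Now $\theta$ is a boundary direction, so $k_n=1$ and $\ep_n=-1$ for all $n$.
Equations \eqref{e:twist}--\eqref{e:D} still hold. Measures in this section are
locally finite, so they define homomorphisms $H\to\R$.

\subsection{Graphs without hanging rays}
A \emph{spoke} is a path $s_1,\dots,s_L$ in which $s_1$ has valence one, $s_L$
has valence at least three, and the other vertices have valence two. It is
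\emph{attached} at $s_L$. The \emph{core} is what remains after deleting
$s_1,\dots,s_{L-1}$ from every spoke. It is connected and infinite.

An infinite connected graph with a non-zero non-negative solution of $Ap=2p$ is
one of the diagrams $A_\infty$, $A_\infty^\infty$, $D_\infty$ \cite{HPR}. These
have hanging rays, so here there is no such solution.

\begin{proof}[Proof of Theorem \ref{t:bdry}(1)]
\emph{Step 1: no saddle connection is parallel to $\theta$.} First we show that
\begin{equation}\label{e:ratio}
w(u)<\omega\,w(v)\qquad\text{if $v$ is in the core and $u\sim v$.}
\end{equation}
Suppose $w(u)\ge\omega w(v)$. The other edges at $v$ lead to total weight at
most $\omega^{-1}w(v)<2w(v)/\lambda$, while each neighbor of $v$ has weight at
least $w(v)/\lambda$. So there is at most one other edge $vv'$, and then
$w(v)\ge\omega w(v')$. Repeating this gives a hanging ray, or a spoke from
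which $v$ was deleted. This proves \eqref{e:ratio}.

In the coordinates $\xi_n,\xi_{n+1}$, a leaf crossing $C_n(u)$ travels
$\omega w(u)$ along a circumference of length $\lambda w(u)$. If $v\sim u$ is
in the core and $n\ge1$, then $C_{n-1}(v)$ occupies a length
$w(v)>(\lambda-\omega)w(u)$ of this circumference, so the leaf meets it. Let
$\sigma$ be a saddle connection parallel to $\theta$. It follows that if
$\sigma$ meets $C_{n+1}(v)$ with $v$ in the core, then it meets $C_{n-1}(v)$.
So only finitely many core vertices index cylinders met by $\sigma$. Addresses
are walks and spokes are finite, so the same holds for all vertices. But a
crossing of $C_n(v)$ has length $w(v)|\theta|/y_{n+1}$, which tends to
infinity. This is a contradiction.

\emph{Step 2: sides of equal type have equal mass.} Let $\mu$ be invariant. Fix
a core edge and consider its parallelogram in the $n$-th tiling. By
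\eqref{e:ratio}, each of its $\xi_n$-sides is homologous to one of its
$\xi_{n+1}$-sides plus a positively oriented diagonal. The two $\xi_{n+1}$-sides
also belong to the parallelogram of this edge in the next tiling. So the total
mass of the two $\xi_n$-sides is non-increasing in $n$.

By \eqref{e:twist}, the difference of the masses of two sides of equal type
only changes sign under $\sigma\mapsto\sigma^+$. So for $v$ in the core all
masses of type $(n,v)$ are bounded in $n$, and so is
$c_n(v)=\mu(\gamma_n(v))$. Since $Ac_{n+1}=c_n+c_{n+2}$, the sequence $c_n(v)$
is bounded for every $v$. Any limit point of the Ces\`aro averages of $c_n$
solves $Ap=2p$, and so is zero. Hence $c_N(v)$ is arbitrarily small for
suitable large $N$ with $v\in\V_N$. It bounds the masses of type $(N,v)$, so
the differences vanish.

The masses $f_n(v)$ of the types therefore lie in the closed cone $\cC$ of
functions $f:\I\to[0,\infty)$ with
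\[
f_n+f_{n+2}=Af_{n+1},\qquad
f_n(u)\ge f_{n+1}(v)\ \text{ for every core edge }uv\text{ with }u\in\V_n.
\]
Every $f\in\cC$ is non-increasing at core vertices. The averaging argument
shows that it tends to zero there, and hence at every vertex.

\emph{Step 3: if $(Zf)_n=f_{n+2}$, then $1-Z$ preserves $\cC$.} Fix $f\in\cC$
and a core vertex $u$ of valence $\delta$. Put $F(n)=f_n(u)$ and
$G=(1-Z)F\ge0$, so that $F=\sum_{m\ge0}Z^mG$. For an edge $e$ from $u$ to $v$
put
\[
a_e(n)=f_n(u)-f_{n+1}(v),\qquad b_e(n)=f_{n+1}(v)-f_{n+2}(u).
\]
Then
\begin{equation}\label{e:scat}
a_e+b_e=G,\qquad a_e=(\delta-2)ZF+\sum_{e'\ne e}b_{e'}.
\end{equation}
For a core edge, $a_e$ and $b_e$ are non-negative, and $b_e$ is a forward shift
of the sequence $a$ of the reversed edge. If $e$ lies on a spoke
$s_1,\dots,s_L=u$, solving the recursion along the spoke gives
\begin{equation}\label{e:spoke}
f_n(s_j)=\sum_{i=0}^{j-1}a_e(n+L-j+2i).
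\end{equation}
The case $j=L$ gives $G=(1-Z^L)a_e$. So $a_e=\sum_{i\ge0}Z^{iL}G$ and
$b_e=-\sum_{i\ge1}Z^{iL}G$. For a core edge $e$, \eqref{e:scat} becomes
\[
a_e=\sum_{m\ge1}q_mZ^mG+\sum_{e'\ne e\text{ in the core}}b_{e'},\qquad
q_m=\delta-2-\#\{\text{spokes attached at $u$ with }L\mid m\}.
\]
We claim that $Za_e\le a_e$. There are three cases.

(i) Suppose $\delta\ge3$ and $u$ has at least two core edges. Then all
$q_m\ge0$ and $q_1\ge1$, so $a_e\ge ZG\ge Za_e$.

(ii) Suppose $e$ is the only core edge at $u$, so that $\delta\ge3$. Let $N$ be
the least common multiple of the numbers $L$, and let $G'=\sum_{i\ge0}Z^{iN}G$.
The sequence $q_m$ has period $N$. We have $q_N=-1$, $q_m\ge0$ for $0<m<N$, and
$q_1=q_{N-1}=\delta-2$. Thus
\[
G'\ \ge\ a_e+Z^NG'\ =\ \sum_{m=1}^{N-1}q_mZ^mG'\ \ge\ ZG'.
\]
In particular $Z^NG'\le Z^{N-1}G'$. Unless $N=2$ and $\delta=3$, it follows
that $a_e\ge ZG'\ge Za_e$. If $N=2$ and $\delta=3$, call $u$ a \emph{fork}.
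Then $a_e=(Z-Z^2)G'=Zb_e$.

(iii) If $\delta=2$, then $a_e=b_{e'}$, where $e'$ is the other edge. It is a
core edge.

At a fork or a vertex of valence two, the claim thus reduces to the claim for
an edge based at a neighboring vertex. When we repeat this reduction, the base
vertex moves straight through vertices of valence two and turns back at forks.
As $\G$ is infinite and has no hanging ray, it reaches a settled case. This
proves the claim.

The claim says that $(1-Z)f$ satisfies the inequalities on core edges. It is
non-negative on the core. Since $G=a_e+b_e$, we also have $ZG\le G$, so it is
non-negative on spokes by \eqref{e:spoke}.

\emph{Step 4: the extreme rays of $\cC$.} If $f$ is extremal, the decomposition
$f=Zf+(1-Z)f$ gives $Zf=t^{-2}f$. Here $1<t<\infty$, because $f$ decays and $Z$
is injective on $\cC$. So $f_n(v)=t^{-n}w'(v)$ with $Aw'=(t+t^{-1})w'$ and
$w'>0$. Call such functions \emph{exponentials}. They all lie in $\cC$.

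Any $f\in\cC$ lies in a compact convex set
$\{g\in\cC:\sum\kappa_n(v)g_n(v)\le1\}$ for suitable positive weights $\kappa$.
The non-zero extreme points of this set lie on extreme rays of $\cC$. By the
Krein--Milman theorem, $f$ is a pointwise limit of sums of exponentials. Hence,
for all $f\in\cC$ and all $t$,
\begin{equation}\label{e:conv}
f_{n+2}(v)^2\le f_n(v)f_{n+4}(v),\qquad(1-t^2Z)^2f\ge0.
\end{equation}
Suppose $t^{-n}w'=f+g$ with $f,g\in\cC$. Then $(1-t^2Z)^2f=0$ by
\eqref{e:conv}. So $t^nf_n(v)$ is affine in $n$ and bounded, and thus constant.
It follows that $t^{-n}w'$ is extremal in $\cC$ exactly when $w'$ is extremal.

\emph{Step 5: $\cC$ is the cone of measures.} Suppose two points of $X$ have
the same itinerary. They bound an interval of such points. If this interval met
one of its iterates, there would be a closed trajectory \cite[proof of
Proposition A.2]{Ho}, and hence a saddle connection, contrary to Step 1. So its
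iterates are disjoint, and only finitely many lie on each side. The counting
measure of a leaf through it is then locally finite. Its function $f\in\cC$ has
integer values, so it is eventually zero at each vertex. By \eqref{e:conv}
$Zf=0$, so $f=0$, which is absurd.

So (H1) holds in direction $\theta$, and the classes $[K]$ are defined as in
\S\ref{ss:inf}. In particular $f$ determines the measure. It remains to show
that each $f\in\cC$, viewed as a homomorphism $D\to\R$, is non-negative on each
saddle connection $\sigma$. For then $K\mapsto f([K])$ extends to a measure. By
Step 4 we may take $f=t^{-n}w'$.

The vectors $\xi_n=-(U_{n-1}(\lambda),U_{n-2}(\lambda))$ approach the direction
$-\theta$, and $\xi_n\wedge\xi_{n+1}=1$. So for large $n$, $\sigma$ points into
the cone spanned by $\xi_n$ and $-\xi_{n+1}$. As in Lemma \ref{l:stair}, its
class is a non-negative combination of the $e_n(v)$ and the $-e_{n+1}(u)$. With
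$\lambda'=t+t^{-1}$, the function
\[
(j,v)\mapsto U_{n-j}(\lambda')\,w'(v)/U_n(\lambda')
\]
solves the recursion, is positive for $j=n$, and vanishes for $j=n+1$. So it is
non-negative on $\sigma$. It converges to $f$ as $n\to\infty$.
\end{proof}

\subsection{Graphs with a hanging ray}
\begin{proof}[Proof of Theorem \ref{t:bdry}(2)]
Let $u_0,u_1,\dots$ be a hanging ray, and let $\lambda'=t+t^{-1}$ exceed all
valences. On the ray, an eigenfunction with eigenvalue $\lambda'$ has the form
$u_j\mapsto\alpha t^j+\beta t^{-j}$. Put $g(u_j)=t^j-t^{-j}$ and $g=0$ off the
ray. Then
\[
g+(t-t^{-1})\sum_{i\ge0}\lambda'^{-i-1}A^i1_{\{u_0\}}
\]
is a positive eigenfunction with $\alpha>0$. It is an integral of extremal ones
with the same eigenvalue \cite[Theorems 24.7--24.9]{Wo}. So some extremal $w'$
has $\alpha>0$. Suppose $\mu$ represents $w'$.

Let $R_j$ be the rectangle of the edge $u_ju_{j+1}$. Let $\sigma_j$ be the side
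through which leaves pass from $R_{j-1}$ to $R_j$, and let $m_j=\mu(\sigma_j)$.
Then $m_j\to\infty$ and
\[
m_j-m_{j+1}\le w'(u_j)-w'(u_{j+1})/t=O(t^{-j}).
\]
In $R_j$, the sets of leaf segments entering by $\sigma_j$ and leaving by
$\sigma_{j+1}$ are nested. So the points of $\sigma_J$ which pass successively
through all later $\sigma_j$ have mass at least
$m_J-\sum_{j\ge J}\max(m_j-m_{j+1},0)$. This is positive for large $J$, and
these points form a wandering set. If $\mu$ were ergodic, it would be a
multiple of the counting measure of one leaf, and its values on $H$ would be
discrete. But $\mu(\gamma_n(v))=\lambda't^{-n-1}w'(v)$ is positive and tends to
zero.
\end{proof}

\appendix
\section{Regular trees}\label{s:tree}

Let $\G$ be the regular tree of valence $\lambda\ge3$ and let $w=1$. This
surface carries the skew rotations over free groups of \cite[Appendix F]{Ho}.
The extremal $\infty$-eigenfunctions based at $o$ are the multiples of the
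indicator functions of rays from $o$. In a renormalizable direction, Theorem
\ref{t:top} gives one chain $(F_{\tau+2j})_{j\in\Z}$ of proper leaf closures
for each end of the tree.

For this surface the locally finite ergodic measures are now known in every
direction. Parabolic directions are filled by cylinders, Theorems \ref{t:meas}
and \ref{t:bdry} cover the rest of the limit set, and the remaining directions
behave as follows.

\begin{proposition}
If $\theta$ is outside the limit set, every orbit is closed and discrete in
$X$. The locally finite ergodic measures are the multiples of the counting
measures of leaves.
\end{proposition}
\begin{proof}
The orbit $\Gamma\theta$ has a shortest vector $(x,y)$, and we may assume that
this is $\theta$. Then $|x/y|$ and $|y/x|$ are at most $\lambda/2$. So a leaf
crosses at most $\lceil\lambda/2\rceil<\lambda$ vertical sides in a row, and
likewise for horizontal sides. Each maximal run of crossings therefore replaces
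the current edge of $\G$ by a different edge. The common endpoints of
successive edges lie alternately in $\cA$ and $\cB$. So these edges form a path
without backtracking in a tree, which leaves every finite set in both
directions. Since all orbits are closed, countably many invariant open sets
separate them, and an ergodic measure is carried by one orbit.
\end{proof}

\end{document}
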